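\documentclass[reqno]{amsart}
\usepackage{amssymb, mathrsfs, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\HH}{\mathscr{H}^2}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Unbounded interpolating sequences]{Unbounded interpolating sequences for the Hardy space of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirichlet series, interpolating sequences, Carleson measures, Riemann zeta-function}
\subjclass[2020]{30B50, 30E05, 46E22, 11M06}

\begin{document}
\begin{abstract}
We determine how far Carleson's interpolation theorem extends to unbounded sequences in the Hardy space $\HH$ of Dirichlet series. If the points $s_j=\frac12+\delta_j+it_j$ satisfy
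\[
\sum_{\log\log(|t_j|+16)\ge u}\delta_j\ll \frac1u,
\]
then they form an interpolating sequence for $\HH$ exactly when they satisfy Carleson's condition. The majorant $1/u$ is optimal. Under any decreasing majorant that is not $O(1/u)$, the reproducing kernel thesis for Carleson measures fails, and a uniformly minimal Carleson sequence need not be interpolating.
\end{abstract}
\maketitle

\section{Introduction}
This article concerns interpolation by Dirichlet series at points whose imaginary parts are unbounded. Let $\HH$ be the Hilbert space of Dirichlet series $F(s)=\sum a_nn^{-s}$ with $\sum|a_n|^2<\infty$, introduced by Hedenmalm, Lindqvist and Seip \cite{HLS}. Its reproducing kernel on $\Re s>1/2$ is $\zeta(s+\bar w)$, and we write
\[
G(s,w)=\frac{\zeta(s+\bar w)}{\sqrt{\zeta(2\Re s)\zeta(2\Re w)}}.
\]
For a sequence $S=(s_j)$ of distinct points of this half-plane, put
\[
s_j=\tfrac12+z_j,\qquad z_j=\delta_j+it_j,\qquad \ell_j=\log\log(|t_j|+16),
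\]
and let $RF=\big(F(s_j)\zeta(1+2\delta_j)^{-1/2}\big)_j$. We call $S$ a \emph{Carleson sequence} if $R(\HH)\subset\ell^2$, and \emph{interpolating} if $R(\HH)=\ell^2$. The first property says that the Gram matrix $(G(s_j,s_k))$ is bounded on $\ell^2$, and the second that it is also bounded below.

For the ordinary Hardy space of the half-plane, Carleson \cite{Car} and Shapiro and Shields \cite{SS} showed that interpolating sequences are characterized by
\begin{equation}\label{carleson}
\inf_j\prod_{k\ne j}\left|\frac{z_j-z_k}{z_j+\bar z_k}\right|>0.
\end{equation}
Olsen and Seip \cite{OS} proved that \eqref{carleson} also characterizes the \emph{bounded} interpolating sequences for $\HH$. The reason is that $\zeta(1+z)-1/z$ is bounded on bounded sets. This fails at large heights, and they closed their paper by asking for nontrivial results on unbounded interpolating sequences and Carleson measures. For Carleson measures with bounded support see \cite{OSa}; the lack of a description in general is pointed out in \cite{QS}.

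We prove the following extension of the theorem of Olsen and Seip.

\begin{theorem}\label{main}
Suppose that, for some $B\ge1$,
\begin{equation}\label{tail}
\sum_{\ell_j\ge u}\delta_j\le \frac Bu\qquad(u\ge1).
\end{equation}
Then $S$ is interpolating for $\HH$ if and only if it satisfies \eqref{carleson}.
\end{theorem}

For a bounded sequence, \eqref{tail} says only that $\sum\delta_j<\infty$, which either of the two properties forces. More generally, \eqref{tail} holds whenever $\sum\delta_j\ell_j<\infty$. Here is a case where that series may diverge.

\begin{corollary}
Let $|t_j-t_k|\ge1$ for $j\ne k$, and let $|t_j|\le\exp\exp(Cj)$ for some constant $C$. Then $(\frac12+j^{-2}+it_j)_{j\ge1}$ is interpolating for $\HH$.
\end{corollary}

\begin{remark}
Theorem \ref{main} uses the zero-free half-plane $\Re s>7/8$ from the recent preprint \cite{OAI}. Any fixed zero-free half-plane $\Re s>\theta$ with $\theta<1$ would serve, with other numerical constants. Theorem \ref{sharp} below needs no information on zeros.
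\end{remark}

The difficulty in Theorem \ref{main} is that, by Kronecker's theorem, a point $s_j$ can imitate any lower point on the primes up to about $e^{\ell_j}$. We use the Hal\'asz--Montgomery inequality to show that it can imitate only boundedly many at each scale. The remaining imitations are removed by a Blaschke product whose variable is an average of $p^{-z}$ over suitably chosen primes.

Our second theorem shows that the classical theory breaks down as soon as \eqref{tail} is relaxed. We call $S$ \emph{uniformly minimal} if the distance from each normalized kernel to the closed span of the others is bounded below.

\begin{theorem}\label{sharp}
Let $\Psi$ be positive and non-increasing on $[1,\infty)$, with $u\Psi(u)$ unbounded, and let $\varepsilon>0$. There are three sequences $S^{(a)}=(s_j^{(a)})$, $a=1,2,3$, with the same real parts, each satisfying \eqref{carleson} and
\begin{equation}\label{psitail}
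\sum_{\ell_j\ge u}\delta_j\le\Psi(u)\qquad(u\ge1),
\end{equation}
with the following properties.
\begin{enumerate}
\item[(i)] $S^{(1)}$ is interpolating.
\item[(ii)] $S^{(2)}$ is not a Carleson sequence, but $\sup_{\Re w>1/2}\sum_j|G(w,s_j^{(2)})|^2<\infty$.
\item[(iii)] $S^{(3)}$ is a uniformly minimal Carleson sequence, but is not interpolating.
\item[(iv)] For all $a,b$ one has $\sum_{j,k}\big||G(s_j^{(a)},s_k^{(a)})|-|G(s_j^{(b)},s_k^{(b)})|\big|<\varepsilon$.
\end{enumerate}
\end{theorem}

Together, the two theorems give the exact range of Carleson's theorem.

\begin{corollary}
Let $\Psi$ be positive and non-increasing. Condition \eqref{carleson} characterizes the interpolating sequences for $\HH$ among those satisfying \eqref{psitail} if and only if $\Psi(u)\ll1/u$. Moreover, Carleson measures for $\HH$ cannot be detected by testing on reproducing kernels.
\end{corollary}

\begin{remark}
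We do not characterize the interpolating sequences that violate \eqref{tail}. By part (iv), no criterion that depends only on the numbers $|G(s_j,s_k)|$, and is stable under small summable perturbations of them, can do so.
\end{remark}

\section{Background}
Throughout, $L(t)=\log(2+|t|)$, so that $L(t+t')\ll L(t)L(t')$, and $\zeta(s;y)=\prod_{p\le y}(1-p^{-s})^{-1}$.

\subsection{Primes and bounds for $\zeta$}
\begin{proposition}[\cite{OAI}]\label{qrh}
The function $\zeta(s)$ has no zeros with $\Re s>7/8$.
\end{proposition}

We need two standard consequences.

\begin{lemma}\label{primes}
For $x\ge2$ and real $\tau$,
\begin{equation}\label{pnt}
\sum_{n\le x}\Lambda(n)n^{-i\tau}=\frac{x^{1-i\tau}}{1-i\tau}+O\big(x^{8/9}L(\tau)\big).
\end{equation}
If $s=\sigma+i\tau$ with $1<\sigma\le3$, $|\tau|\ge1$ and $y\ge L(\tau)^{10}$, then $\zeta(s)-\zeta(s;y)\ll1$.
\end{lemma}
\begin{proof}
Proposition \ref{qrh} and the partial fraction formula \cite[Theorem 9.6(A)]{Tit} give $(\zeta'/\zeta)(s)\ll L(\Im s)$ for $\Re s\ge0.88$, $|s-1|\ge0.1$. Apply Perron's formula, truncated at a height $T\in[x,x+2]$ with $\big|T-|\tau|\big|\ge1$, and move the contour to $\Re s=0.88$. This gives \eqref{pnt}. By partial summation,
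\[
\log\frac{\zeta(s)}{\zeta(s;y)}=\int_y^\infty\frac{dx}{x^s\log x}+O\big(y^{-1/9}L(\tau)\big)\ll\frac1{\log y}.
\]
Since $\zeta(s;y)\ll\log y$, the second assertion follows.
\end{proof}

\subsection{Weights}
Fix a smooth $\phi\ge0$ supported in $[1,2]$ with integral $1$, and put $\Phi(z)=\int\phi(v)e^{-zv}\,dv$. Then $\Phi(z)\ll(1+|z|)^{-2}$ for $\Re z\ge0$. Let $\psi=\phi*\phi*\phi$, which is supported in $[3,6]$, and let $\gamma=\int\psi(v)\,dv/v$. For $u\ge1$ define
\[
P_u(z)=\frac1u\sum_n\frac{\Lambda(n)}{n^{1+z}}\phi\Big(\frac{\log n}u\Big),\qquad
V_u(z)=\frac1u\sum_n\frac1{n^{1+z}}\phi\Big(\frac{\log n}u\Big),
\]
\[
W_u(z)=V_u(z)P_u(z)^2=\frac1u\sum_n\frac{\omega_u(n)}{n^{1+z}}.
\]
Since $\sum_{d\mid n}\Lambda(d)=\log n$, we have $0\le\omega_u(n)\ll1$, and $\omega_u$ is supported on $3u\le\log n\le6u$. The use of such a triple convolution follows the proof of Hal\'asz's theorem by Granville, Harper and Soundararajan \cite{GHS}.

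\begin{lemma}\label{weights}
For $0\le\Re z\le1$ one has $P_u(z)\ll1$, $V_u(z)\ll1$ and
\[
|P_u(z)-\Phi(uz)|+|W_u(z)-\Phi(uz)^3|\ll e^{-u/9}L(\Im z).
\]
\end{lemma}
\begin{proof}
The first two bounds follow on taking absolute values. The approximation to $P_u$ follows from \eqref{pnt} by partial summation. Comparing the sum with an integral gives $V_u(z)=\Phi(uz)+O((1+|z|)e^{-u})$. Finally, with $\Phi=\Phi(uz)$, write $W_u-\Phi^3=V_u(P_u^2-\Phi^2)+(V_u-\Phi)\Phi^2$.
\end{proof}

The next lemma is a weighted Hal\'asz--Montgomery inequality for primes; compare \cite{Mon} and \cite[Lemma 11]{MR}.

\begin{lemma}\label{hm}
Let $w\ge0$ be bounded and measurable, with $M=\int w(t)L(t)\,dt<\infty$. Uniformly for $\Re z\ge0$,
\[
I:=\int_{\mathbb R}w(t)|P_u(z-it)|^2\,dt\ll\frac{\|w\|_\infty}u+e^{-u/18}M.
\]
\end{lemma}
\begin{proof}
Write $h(t)=P_u(z-it)=\sum\beta_nn^{-z+it}$, where $\beta_n\ge0$ and $\sum\beta_n\ll1$. By the Cauchy--Schwarz inequality,
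\[
I^2\ll\sum_n\beta_n\Big|\int w(t)\overline{h(t)}n^{it}dt\Big|^2\le\iint|wh|(t)\,|wh|(t')\,|P_u(i(t'-t))|\,dt\,dt'.
\]
The last factor is $\ll(1+u|t-t'|)^{-2}+e^{-u/9}L(t)L(t')$. Hence $I^2\ll I\|w\|_\infty/u+e^{-u/9}M^2$.
\end{proof}

Let $f\in H^1\cap H^\infty$ of the half-plane $\Re z>0$. Then $f(z)=\int_0^\infty\hat f(v)e^{-zv}dv$, where $\hat f(v)=\frac1{2\pi}\int f(it)e^{itv}dt$. Suppose that $M(f):=\int|f(it)|L(t)\,dt$ is finite, and put
\[
\mathcal S_uf(z)=\sum_n\frac{\omega_u(n)\hat f(\log n)}{n^{1+z}},\qquad
\mathcal I_uf(z)=\int\psi(v/u)\hat f(v)e^{-zv}\,dv.
\]
If $\hat f$ vanishes on $[0,6]$, then
\begin{equation}\label{reproduce}
f(z)=\frac1\gamma\int_1^\infty\mathcal I_uf(z)\,\frac{du}u.
\end{equation}

\begin{lemma}\label{transfer}
If $\delta_j\le1$, then
\begin{equation}\label{transfer1}
\mathcal S_uf(z_j)-\mathcal I_uf(z_j)\ll ue^{-u/18}M(f)+\|f\|_\infty\one_{\ell_j>u/18}.
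\end{equation}
Moreover,
\begin{equation}\label{transfer2}
\sum_n\frac{\omega_u(n)}n|\hat f(\log n)|^2=\int\psi(v/u)|\hat f(v)|^2dv+O\big(ue^{-u/9}M(f)^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Inserting the integral for $\hat f$ gives
\begin{equation}\label{convolution}
\begin{aligned}
\mathcal S_uf(z)&=\frac u{2\pi}\int f(it)W_u(z-it)\,dt,\\
\mathcal I_uf(z)&=\frac u{2\pi}\int f(it)\Phi(u(z-it))^3\,dt.
\end{aligned}
\end{equation}
If $\ell_j\le u/18$, then $L(t_j)\le e^{u/18}$, and \eqref{transfer1} follows from Lemma \ref{weights}. Otherwise we bound the two integrals separately, the first by Lemma \ref{hm} and the second by $O(\|f\|_\infty)$. The left side of \eqref{transfer2} equals
\[
\frac u{4\pi^2}\iint f(it)\overline{f(it')}\,W_u(i(t'-t))\,dt\,dt',
\]
and Lemma \ref{weights} applies again.
\end{proof}

\subsection{Miscellaneous}
We recall the classical facts that we need; see \cite[Chapters II and VII]{Gar}. Part (iii) is due to P.~Beurling.

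\begin{proposition}\label{classical}
Suppose that \eqref{carleson} holds. With constants depending only on a lower bound for the infimum in \eqref{carleson}:
\begin{enumerate}
\item[(i)] $\sum_{j,k}c_j\bar c_k\sqrt{\delta_j\delta_k}/(z_j+\bar z_k)\ll\sum|c_j|^2$;
\item[(ii)] $\sum_j\delta_j|w+\bar z_j|^{-2}\ll1/\Re w$ for $\Re w>0$;
\item[(iii)] there are functions $b_j\in H^\infty$ on $\Re z>0$ with $b_j(z_k)=\one_{j=k}$ and $\sum_j|b_j(z)|\ll1$.
\end{enumerate}
\end{proposition}

The following form of Kronecker's theorem comes from the proof of Bohr and Jessen \cite{BJ}.

\begin{lemma}\label{kronecker}
Let $y$ be large, and let $|\chi(p)|=1$ for $p\le y$. Every interval of length $\exp(y^5)$ contains a $t$ with $|p^{-it}-\chi(p)|\le2/y$ for all $p\le y$.
\end{lemma}
\begin{proof}
Let $N=\lceil y^3\rceil$ and $K(\xi)=\sum_{|r|<N}(1-|r|/N)\xi^r$. Put
\[
h(t)=\prod_{p\le y}K(\chi(p)p^{it})\ge0,\qquad q(t)=\sum_{p\le y}|\chi(p)p^{it}-1|^2.
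\]
The constant terms of $h$ and $hq$ are $1$ and $2\pi(y)/N$. All other frequencies are at least $y^{-2Ny}$ in absolute value, and the moduli of the coefficients have sum at most $4yN^y$. So the averages of $h$ and $hq$ over the interval are $1+o(1)$ and at most $(2+o(1))y^{-2}$, respectively. Thus $q(t)\le4y^{-2}$ somewhere in the interval.
\end{proof}

\section{Proof of Theorem \ref{main}}
Since $\ell_j>1$, the bound \eqref{tail} holds for all $u>0$. It gives
\[
\delta_j\ell_j\le B,\qquad \Delta:=\sum_j\delta_j\le B,\qquad \zeta(1+2\delta_j)\asymp1/\delta_j.
\]

Suppose first that $S$ is interpolating. The rows of its Gram matrix are bounded in $\ell^2$, and $|z|^{-2}\ll1+|\zeta(1+z)|^2$. Therefore $\sum_k\delta_j\delta_k|z_j+\bar z_k|^{-2}\ll1$. The factors in \eqref{carleson} are also bounded away from $0$. Indeed, if they tended to $0$ along a sequence of pairs, then $z_j+\bar z_k\to0$ and $|G(s_j,s_k)|\to1$ along it, contradicting the lower bound for the Gram matrix. The square of each factor is $1-4\delta_j\delta_k|z_j+\bar z_k|^{-2}$, so \eqref{carleson} follows.

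From now on we assume \eqref{carleson}. Implied constants may depend on $B$ and on the infimum in \eqref{carleson}; they remain valid for subsequences. We discard finitely many points, so that $\Delta\le1$ is as small as we please, and restore them in Section \ref{conclusion}.

For a finitely supported sequence $c$, with $\ell^2$ norm $\|c\|$, put
\[
g(n)=\sum_jc_j\sqrt{\delta_j}\,n^{-z_j},\qquad
\NN^2=\sum_n\frac{|g(n)|^2}n=\sum_{j,k}c_j\bar c_k\sqrt{\delta_j\delta_k}\,\zeta(1+z_j+\bar z_k).
\]
We must show that $\NN\asymp\|c\|$. Define
\[
\nu(x)=\sum_{\ell_j>x}\sqrt{\delta_j}|c_j|,\qquad K_{jk}=\sqrt{\delta_j\delta_k}\min(\ell_j,\ell_k),
\]
\[
\|c\|_*^2=\int_0^\infty\nu(x)^2dx=\sum_{j,k}K_{jk}|c_j||c_k|.
\]
The matrix $K$ is positive semidefinite. Splitting dyadically in $\ell_k$ and using \eqref{tail}, we find $\sum_kK_{jk}\sqrt{\delta_k\ell_k}\ll\sqrt{\delta_j\ell_j}$. By Schur's test, $K$ is bounded on $\ell^2$, and so
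\begin{equation}\label{star}
\|c\|_*\ll\|c\|.
\end{equation}

\subsection{Upper bound}
\begin{lemma}\label{upper}
One has $\NN\ll\|c\|$.
\end{lemma}
\begin{proof}
Let $y_j=e^{20\ell_j}$. Write $g=g^\flat+g^\sharp$, where $g^\flat(n)$ consists of the terms $j$ for which all prime factors of $n$ are at most $y_j$. Then
\[
\sum_n\frac{|g^\flat(n)|^2}n=\sum_{j,k}c_j\bar c_k\sqrt{\delta_j\delta_k}\,\zeta\big(1+z_j+\bar z_k;\min(y_j,y_k)\big)\ll\|c\|_*^2.
\]
For $g^\sharp$, the corresponding kernel is
\[
\zeta(1+z_j+\bar z_k)-\zeta\big(1+z_j+\bar z_k;\max(y_j,y_k)\big)=\frac1{z_j+\bar z_k}+O\big(\min(\ell_j,\ell_k)\big).
\]
For $|t_j-t_k|\ge1$ this follows from Lemma \ref{primes}. For $|t_j-t_k|<1$ it holds because $\ell_j\asymp\ell_k$. Now apply Proposition \ref{classical}(i) and \eqref{star}.
\end{proof}

\subsection{Lower bound}
For $r\ge0$ let $\mathcal D_r=\{j:2^{-r-1}<\delta_j\le2^{-r}\}$, and put
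\[
[a]^2=\sum_{r\ge0}\max_{j\in\mathcal D_r}|a_j|^2\le\|a\|^2.
\]

\begin{lemma}\label{duality}
For every finitely supported sequence $a$,
\[
\sum_j|a_jc_j|\ll\|a\|\,(\NN+\Delta\|c\|)+[a]\,\|c\|_*.
\]
\end{lemma}
\begin{proof}
We may assume $a_jc_j\ge0$. Let $A=2000B$ and
\begin{equation}\label{atoms}
h_j(z)=\Big(\frac{2\delta_j}{z+\bar z_j}\Big)^2e^{-A(z-z_j)/\delta_j},\qquad f=\sum_j\frac{a_j}{\sqrt{\delta_j}}\,b_jh_j,
\end{equation}
with $b_j$ as in Proposition \ref{classical}(iii). Then $\sqrt{\delta_j}f(z_j)=a_j$. By the Cauchy--Schwarz inequality, $|f|^2\ll\sum|a_j|^2|h_j|^2/\delta_j$, so $\int|\hat f|^2\ll\|a\|^2$.

The transform of $b_jh_j$ vanishes for $v\le A/\delta_j$. Let $f_u$ be the part of the sum defining $f$ in which $A/\delta_j\le6u$. Then $\hat f=\hat f_u$ on $[3u,6u]$. For the indices occurring in $f_u$,
\begin{equation}\label{Mh}
M(h_j)\ll\delta_je^{\ell_j}\le\delta_je^{B/\delta_j}\le\delta_je^{u/100},
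\end{equation}
and hence $M(f_u)\ll\sqrt\Delta\,\|a\|e^{u/100}$. Since $\sum|b_j|\ll1$, we also have
\begin{equation}\label{supnorm}
\int_1^\infty\|f_u\|_\infty^2\frac{du}{u^2}\ll\int_1^\infty\sum_{2^r\le u}2^r\max_{j\in\mathcal D_r}|a_j|^2\,\frac{du}{u^2}=[a]^2.
\end{equation}

Apply \eqref{reproduce} to $f$ and \eqref{transfer1} to $f_u$. As $\sum\sqrt{\delta_j}|c_j|\le\sqrt\Delta\|c\|$, we obtain
\begin{align*}
\gamma\sum_ja_jc_j={}&\int_1^\infty\sum_n\frac{\omega_u(n)}n\hat f(\log n)g(n)\,\frac{du}u\\
&+O\Big(\Delta\|a\|\|c\|+\int_1^\infty\|f_u\|_\infty\,\nu(u/18)\frac{du}u\Big).
\end{align*}
The last integral is $O([a]\|c\|_*)$ by \eqref{supnorm}. By \eqref{transfer2}, applied to $f_u$, and by the size and support of $\omega_u$,
\[
\int_1^\infty\sum_n\frac{\omega_u(n)}n|\hat f(\log n)|^2\frac{du}u\ll\|a\|^2,\qquad
\int_1^\infty\sum_n\frac{\omega_u(n)}n|g(n)|^2\frac{du}u\ll\NN^2.
\]
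So the main term is $O(\|a\|\NN)$.
\end{proof}

We use this to reduce the problem to the points for which $\delta_j\ell_j$ is not small.

\begin{lemma}\label{reduction}
There is $\eta\gg1$ such that, if $\BB=\{j:\delta_j\ell_j>\eta\}$ and $c_\BB$ is the restriction of $c$ to $\BB$, then
\[
\|c\|\ll\NN+\Delta\|c\|+\|c_\BB\|.
\]
\end{lemma}
\begin{proof}
Let $0<\eta<1$; implied constants in this proof do not depend on $\eta$. Put $c'_j=|c_j|\one_{j\notin\BB}$, and let $\nu_1$ be the function $\nu$ formed with $c'$. Set $a_j=(Kc')_j$ if $c'_j\neq0$, and $a_j=0$ otherwise. Then $\sum a_j|c_j|=\|c'\|_*^2$. Also $\|a\|\ll\|c'\|_*$, because $K$ is bounded and positive semidefinite. Since
\[
a_j\le\sqrt{\delta_j}\int_0^{\eta/\delta_j}\nu_1(x)\,dx,
\]
Hardy's inequality gives
\[
[a]^2\le\sum_r2^{-r}\Big(\int_0^{\eta2^{r+1}}\nu_1\Big)^2\ll\eta\int_0^\infty\Big(\frac1y\int_0^y\nu_1\Big)^2dy\ll\eta\|c'\|_*^2.
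\]
Thus Lemma \ref{duality} yields $\|c'\|_*\ll\NN+\Delta\|c\|+\sqrt\eta\,\|c\|_*$. By \eqref{star}, $\|c\|_*\le\|c'\|_*+O(\|c_\BB\|)$. Fixing $\eta$ sufficiently small, we deduce that
\[
\|c\|_*\ll\NN+\Delta\|c\|+\|c_\BB\|.
\]
Lemma \ref{duality} with $a=c$ completes the proof.
\end{proof}

By \eqref{tail}, each set $\BB\cap\mathcal D_r$ has at most $2B/\eta\ll1$ elements. We treat these points one at a time. With $A=2000B$ as before, put
\[
k_{ij}=\frac{\delta_i^2}{|z_j+\bar z_i|^2}\le1,\qquad E_i=\Big\{j:\ell_j>\frac A{108\delta_i}\Big\}.
\]
Proposition \ref{classical}(ii) and \eqref{tail} give
\begin{equation}\label{masses}
\sum_j\delta_jk_{ij}\ll\delta_i,\qquad\sum_{j\in E_i}\delta_j\le\frac{\delta_i}{10}.
\end{equation}
Let $0<\kappa<1/10$ be a parameter. Dependence on $\kappa$ will always be indicated.

\begin{lemma}\label{peak}
For each $i$ there is a Dirichlet polynomial $D_i(z)=\sum\alpha_i(n)n^{-1-z}$, supported on $1/\delta_i\le\log n\le C_\kappa/\delta_i$ and with $\alpha_i(n)\ll_\kappa\delta_i$, such that for all $j$
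\[
D_i(z_j)=\one_{j=i}+O\Big(\kappa k_{ij}+\delta_i+\log(1/\kappa)\,(k_{ij}+\one_{j\in E_i})\one_{\delta_j<\kappa\delta_i}\Big).
\]
\end{lemma}
\begin{proof}
We construct $D_i$ as a product of two factors.

\emph{The first factor.} Let $\Theta$ be the finite Blaschke product for $\Re z>0$ with zeros at those $z_j$ for which $j\ne i$ and $\delta_j\ge\kappa\delta_i$. By \eqref{carleson}, $|\Theta(z_i)|\gg1$. Put $f=h_i\Theta/\Theta(z_i)$, with $h_i$ as in \eqref{atoms}. Then $\|f\|_\infty\ll1$, $\hat f\ll\delta_i$ and
\[
f(z_j)=\one_{j=i}+O(k_{ij}\one_{\delta_j<\kappa\delta_i}).
\]

Let $x=\kappa\delta_i/2$. The function $f$ is holomorphic on $\Re w\ge-x$. On the line $\Re w=-x$, the factor of $\Theta$ belonging to $z_j$ has squared modulus
\[
1+\frac{4x\delta_j}{|w+\bar z_j|^2}\le1+\frac{36x\delta_j}{|w+2x+\bar z_j|^2}.
\]
So $\Theta\ll1$ on this line by Proposition \ref{classical}(ii), and $f(w)\ll\delta_i^2|w+\bar z_i|^{-2}$ there. Put $U=\kappa^{-2}/\delta_i$, and move the second integral in \eqref{convolution} to this line. Evaluating the convolution of two Poisson kernels, we get
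\[
\int_U^\infty|\mathcal I_uf(z_j)|\frac{du}u\ll\frac1U\int_{\Re w=-x}\frac{\delta_i^2\,|dw|}{|w+\bar z_i|^2|z_j-w|^2}\ll\frac{k_{ij}}{Ux}\ll\kappa k_{ij}.
\]

Define $F=\gamma^{-1}\int_1^U\mathcal S_uf\,du/u$. Its coefficient at $n^{-1-z}$ is $O(\delta_i)$, and vanishes unless $A/\delta_i\le\log n\le6U$. Both $\mathcal S_uf$ and $\mathcal I_uf$ vanish for $u<A/(6\delta_i)$, and \eqref{Mh} applies for larger $u$. Hence \eqref{reproduce} and \eqref{transfer1} give
\begin{equation}\label{firstfactor}
F(z_j)=f(z_j)+O\big(\kappa k_{ij}+\delta_i+\log(1/\kappa)\one_{j\in E_i}\big).
\end{equation}

\emph{The second factor.} Let $E=\{j\in E_i:\delta_j\ge\kappa\delta_i\}$. By \eqref{masses}, $|E|\le1/\kappa$. The primes with $1/\delta_i\le\log p\le2/\delta_i$ have reciprocal sum $\gg1$. By the pigeonhole principle, they contain a set $\mathcal P$ with $\sum_{p\in\mathcal P}1/p\gg_\kappa1$ such that, for each $j\in E$, the numbers $p^{-it_j}$ with $p\in\mathcal P$ lie in a single arc of length $\kappa$. Put
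\[
Z(z)=\sum_{p\in\mathcal P}p^{-1-z}\Big/\sum_{p\in\mathcal P}p^{-1},\qquad w_j=Z(z_j).
\]
Then $|Z(z)|\le1$ for $\Re z\ge0$, and $|w_i|\le1/e$. For $j\in E$,
\[
e^{-\kappa}\ge|w_j|\ge e^{-2\delta_j/\delta_i}\cos\kappa\ge1-3\delta_j/\delta_i.
\]
By \eqref{masses}, it follows that
\[
\prod_{j\in E}\Big|\frac{w_i-w_j}{1-\bar w_jw_i}\Big|\ge1-\frac{1+|w_i|}{1-|w_i|}\sum_{j\in E}(1-|w_j|)\ge1-2.2\cdot0.3>\frac13.
\]
Now consider the polynomial
\[
Q(w)=\prod_{j\in E}\frac{w-w_j}{1-\bar w_jw}\big(1-(\bar w_jw)^N\big).
\]
For a sufficiently large integer $N=N(\kappa)$, we have $|Q|\le2$ on the closed unit disc and $|Q(w_i)|\ge1/6$. Thus $Q(Z(z))/Q(w_i)$ is bounded by $12$ on $\Re z\ge0$, equals $1$ at $z_i$, and vanishes at $z_j$ for $j\in E$.

Take $D_i=F\cdot Q(Z)/Q(w_i)$. The formula for $D_i(z_j)$ follows from \eqref{firstfactor}. Since $Q$ has degree $O_\kappa(1)$, the support of $D_i$ is as stated. An integer in this support has $O_\kappa(1)$ prime factors in $\mathcal P$, counted with multiplicity, and so $\alpha_i(n)\ll_\kappa\delta_i$.
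\end{proof}

\begin{lemma}\label{big}
One has $\|c_\BB\|\ll C'_\kappa\NN+\log(1/\kappa)(\sqrt\kappa+\Delta)\|c\|$.
\end{lemma}
\begin{proof}
We may assume $c_\BB\neq0$. For $i\in\BB$ and all $j$, put
\[
\beta_i=\frac{|c_i|}{\|c_\BB\|},\qquad X_{ij}=\sqrt{\delta_j/\delta_i}\,(k_{ij}+\one_{j\in E_i}).
\]
By \eqref{masses}, $\sum_jX_{ij}X_{i'j}\ll\min(\delta_i,\delta_{i'})/\sqrt{\delta_i\delta_{i'}}$. Since $|\BB\cap\mathcal D_r|\ll1$, the matrix $X$ has operator norm $O(1)$. Hence the sequence
\[
a_j=\sum_{i\in\BB}\beta_iX_{ij}\one_{\delta_j<\kappa\delta_i}
\]
satisfies $\|a\|\ll1$. Also $X_{ij}\le2\sqrt{\delta_j/\delta_i}$, so Young's convolution inequality in the dyadic index gives $[a]\ll\sqrt\kappa$.

We have $\sum_jc_j\sqrt{\delta_j}D_i(z_j)=\sum_n\alpha_i(n)g(n)/n$. Insert Lemma \ref{peak}, multiply by $\beta_i/\sqrt{\delta_i}$, take absolute values, and sum over $i\in\BB$. This gives
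\[
\|c_\BB\|\ll\sum_{i\in\BB}\frac{\beta_i}{\sqrt{\delta_i}}\Big|\sum_n\frac{\alpha_i(n)g(n)}n\Big|+(\kappa+\Delta)\|c\|+\log(1/\kappa)\sum_ja_j|c_j|.
\]
The first term is
\[
\ll_\kappa\sum_{i\in\BB}\beta_i\Big(\sum_{1/\delta_i\le\log n\le C_\kappa/\delta_i}\frac{|g(n)|^2}n\Big)^{1/2}\ll_\kappa\NN,
\]
because each $n$ lies in $O_\kappa(1)$ of these ranges. By Lemma \ref{duality} and \eqref{star}, $\sum a_j|c_j|\ll\NN+(\Delta+\sqrt\kappa)\|c\|$.
\end{proof}

\subsection{Conclusion}\label{conclusion}
Choose first $\kappa$ and then $\Delta$ sufficiently small. Lemmas \ref{reduction} and \ref{big} give $\|c\|\ll\NN$. Together with Lemma \ref{upper}, this shows that a sequence $S'$ obtained from $S$ by removing finitely many points is interpolating. In particular, $S$ is a Carleson sequence.

Let $w$ be one of the removed points. Since $\sum_{s\in S'}|G(w,s)|^2$ converges and the Gram matrix of $S'$ is bounded below, the normalized kernel at $w$ has projection of norm less than $1$ onto the closed span of the kernels of a sufficiently distant tail $S''$ of $S'$. So some $F\in\HH$ vanishes on $S''$ but not at $w$.

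For each of the finitely many $w'\in S\setminus(S''\cup\{w\})$, choose $q\in\{2,3\}$ with $q^{-w'}\ne q^{-w}$, and multiply $F(s)$ by $q^{-s}-q^{-w'}$. The result lies in $\HH$ and vanishes at every point of $S$ except $w$. Hence $R(\HH)=\ell^2$, and Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{sharp}}
\subsection{Three matrices}
Let $m$ be a large power of $2$, and put
\[
\lambda=\pi m^2,\qquad\varrho=e^{-\lambda},\qquad N=\lfloor m^{-3/4}/\varrho\rfloor.
\]
Let $Y^{(1)}$ be the symmetric Sylvester--Hadamard matrix of order $m$ with its diagonal replaced by zeros, so that $\|Y^{(1)}\|\le\sqrt m+1$. Let $Y^{(2)}$ have zeros on the diagonal and ones elsewhere, and let $Y^{(3)}=-Y^{(2)}$. The tensor powers
\[
\Gamma^{(a)}=(I+\varrho Y^{(a)})^{\otimes N}
\]
are positive definite and indexed by $\mathbf j=(j_1,\dots,j_N)\in\{1,\dots,m\}^N$. The moduli of their entries do not depend on $a$. As $m\to\infty$:
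\begin{itemize}
\item the eigenvalues of $\Gamma^{(1)}$ lie between $(1\pm\varrho(\sqrt m+1))^N$, and so tend to $1$;
\item the extreme eigenvalues of $\Gamma^{(2)}$ are $(1-\varrho)^N\to1$ and $(1+\varrho(m-1))^N\to\infty$;
\item those of $\Gamma^{(3)}$ are $(1-\varrho(m-1))^N\to0$ and $(1+\varrho)^N\to1$, while the diagonal entries of its inverse are $(1+O(\varrho^2m^2))^N\to1$.
\end{itemize}

\subsection{Realization by kernels}
\begin{lemma}\label{blocks}
Fix a large $m$ and $\epsilon>0$. There is $D\ge1$ such that, for each $a$ and all sufficiently small $\delta$, there are points $s_{\mathbf j}=\frac12+\delta+it_{\mathbf j}$, at mutual distance at least $1$, with
\[
5D/\delta\le\log\log(|t_{\mathbf j}|+16)\le6D/\delta,\qquad|G(s_{\mathbf j},s_{\mathbf k})-\Gamma^{(a)}_{\mathbf j\mathbf k}|\le\epsilon.
\]
For $a=2$ we also have $\sum_{\mathbf j}|G(w,s_{\mathbf j})|^2\le2$ whenever $\Re w>1/2$.
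\end{lemma}
\begin{proof}
For $j\ne k$ choose $H_{jk}\in\{0,\pm i\pi\}$ with $e^{H_{jk}}=Y^{(a)}_{jk}$ and $H_{kj}=\overline{H_{jk}}$. Let $\xi=(\xi_1,\dots,\xi_m)$ run over the $m$-tuples of cube roots of unity, and put
\[
\mu(\xi)=3^{-m}\Big(\lambda+\sum_{j\ne k}H_{jk}\bar\xi_j\xi_k\Big)>0.
\]
By orthogonality, $\sum_\xi\mu(\xi)(\xi_j\bar\xi_k-1)=H_{jk}-\lambda$ for $j\ne k$. Therefore
\begin{equation}\label{exponential}
\Gamma^{(a)}_{\mathbf j\mathbf k}=\exp\Big(\sum_{r\le N}\sum_\xi\mu(\xi)(\xi_{j_r}\bar\xi_{k_r}-1)\Big).
\end{equation}

Choose disjoint finite sets $\mathcal P_{r,\xi}$ of primes exceeding a large $p_0$, with reciprocal sums within $1/p_0$ of $\mu(\xi)$. Put $\chi_{\mathbf j}(p)=\xi_{j_r}$ for $p\in\mathcal P_{r,\xi}$, and $\chi_{\mathbf j}(p)=1$ for all other primes. Let $y=e^{D/\delta}$ and $T=\exp(y^5)$. Assign to each $\mathbf j$ its own interval $[2qT,(2q+1)T]$, where $1\le q\le m^N$. By Lemma \ref{kronecker}, this interval contains a $t_{\mathbf j}$ with $p^{-it_{\mathbf j}}=\chi_{\mathbf j}(p)+O(1/y)$ for $p\le y$.

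The Euler product shows that a logarithm of $G(s_{\mathbf j},s_{\mathbf k})$ is
\[
\sum_{r,\xi}(\xi_{j_r}\bar\xi_{k_r}-1)\sum_{p\in\mathcal P_{r,\xi}}p^{-1-2\delta}+O\Big(\frac1{p_0}+\frac{\log y}y+e^{-2D}\Big).
\]
Take $p_0$ and $D$ large, and then $\delta$ small. In view of \eqref{exponential}, this proves the first assertion.

Now let $a=2$. We may assume $p_0\ge1000$. Let $\mathcal P_r=\bigcup_\xi\mathcal P_{r,\xi}$, and define vectors in $\ell^2(\mathcal P_r)$ by $x_r(p)=p^{-w}$ and $v_{r,j}(p)=p^{-1/2}\xi_j$ for $p\in\mathcal P_{r,\xi}$. Since $\sum_\xi\mu(\xi)|\xi_j-\xi_k|^2=2\lambda$ for $j\ne k$, we have $\|v_{r,j}-v_{r,k}\|\ge1.4\sqrt\lambda$ when $p_0$ is large. For small $\delta$, the vector $(p^{-s_{\mathbf j}})_{p\in\mathcal P_r}$ is within distance $1$ of $v_{r,j_r}$. Writing $d_{r,j}=\max(0,\|x_r-v_{r,j}\|-1)$, we get
\[
|G(w,s_{\mathbf j})|^2=\prod_p\Big(1-\Big|\frac{p^{-w}-p^{-s_{\mathbf j}}}{1-p^{-w-\bar s_{\mathbf j}}}\Big|^2\Big)\le\prod_{r\le N}\exp(-0.99\,d_{r,j_r}^2).
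\]

Fix $r$. If $\|x_r-v_{r,j}\|\le0.2\sqrt\lambda$ for some $j$, then $d_{r,k}\ge1.15\sqrt\lambda$ for all $k\ne j$. Otherwise $d_{r,k}\ge0.15\sqrt\lambda$ for all $k$. In both cases $\sum_k\exp(-0.99\,d_{r,k}^2)\le1+m\varrho^{1.3}$. Hence $\sum_{\mathbf j}|G(w,s_{\mathbf j})|^2\le(1+m\varrho^{1.3})^N\le2$.
\end{proof}

\subsection{Conclusion}
Assume $\varepsilon<1$. For $h\ge1$ take $m=2^{h+h_0}$, with $h_0$ large. Let $M_h$ be the order of the corresponding matrices $\Gamma_h^{(a)}$, and let $\theta_h\in(0,1]$ be the least of all their eigenvalues. Put $\epsilon_h=\varepsilon2^{-h-2}\theta_h/M_h$. Apply Lemma \ref{blocks} with $\epsilon=\epsilon_h/(2M_h)$, obtaining $D_h$, and with a value $\delta=d_h$ chosen below. Let $S^{(a)}$ be the union over $h$ of the resulting blocks.

If $\Re s=\frac12+\delta$ with $\delta\le1$, and $\delta'=\min(1,\Re w-\frac12)$, then the trivial bound for $\zeta$ gives
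\begin{equation}\label{cross}
|G(s,w)|^2\ll\min(\delta/\delta',\delta'/\delta).
\end{equation}
We may therefore choose $d_h$ inductively, decreasing so fast that the following hold.
\begin{enumerate}
\item[(a)] Let $\mathbf G$ be the Gram matrix of $S^{(a)}$, and $\mathbf G_0=\bigoplus_h\Gamma_h^{(a)}$. Each row of $\mathbf G-\mathbf G_0$ in block $h$ has $\ell^1$ norm at most $\epsilon_h$.
\item[(b)] The ordinates of distinct points differ by at least $1$. Also $M_{h+1}d_{h+1}\le\frac12M_hd_h$ and $\sum_{h\ge2}M_h(d_h/d_{h-1}+d_{h+1}/d_h)<\infty$.
\item[(c)] The numbers $u_h=6D_h/d_h$ increase, and $u_h\Psi(u_h)\ge12M_hD_h$.
\end{enumerate}
Condition (c) can be met because $u\Psi(u)$ is unbounded.

Condition \eqref{carleson} follows from (b), since the ordinates are $1$-separated and $\sum\delta_j<\infty$. Given $u\ge1$, let $h$ be the first index with $u_h\ge u$. Then
\[
\sum_{\ell_j\ge u}\delta_j\le2M_hd_h\le\Psi(u_h)\le\Psi(u),
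\]
which is \eqref{psitail}. Part (iv) follows from (a), as $\sum M_h\epsilon_h\le\varepsilon/4$.

By (a) and Schur's test, $\frac12\mathbf G_0\le\mathbf G\le\frac32\mathbf G_0$ as quadratic forms on finitely supported sequences. The eigenvalue estimates above now show that $S^{(1)}$ is interpolating, that $S^{(2)}$ is not a Carleson sequence, and that $S^{(3)}$ is a Carleson sequence which is not interpolating. For $a=3$, the bound on the diagonals of the inverses gives $\langle\mathbf Gc,c\rangle\gg\max_j|c_j|^2$, which is uniform minimality.

Finally, take $a=2$ and any $w$ with $\Re w>1/2$. The blocks whose $d_h$ are adjacent to $\delta'$, one on each side, contribute at most $4$ to $\sum_j|G(w,s_j^{(2)})|^2$, by Lemma \ref{blocks}. The remaining blocks contribute $O(1)$, by \eqref{cross} and (b). This completes the proof of Theorem \ref{sharp}.

\end{document}
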